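\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{theoremint}{Theorem}

\newcommand\bX{\overline{X}}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cQ{\mathcal Q}
\newcommand\cL{\mathcal L}
\newcommand\pa{\partial}
\newcommand\KE{\operatorname{KE}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pr{\operatorname{pr}}
\newcommand\osc{\operatorname*{osc}}
\newcommand\omod{\omega_{\mathrm{mod}}}
\newcommand\htt{\hat t}
\newcommand\heta{\hat\eta}

\begin{document}
\title[K\"ahler-Einstein metrics along fibred divisors]
{Asymptotics of K\"ahler-Einstein metrics along divisors of arbitrary Kodaira dimension}
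\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the complement of a smooth divisor $D$ in a projective manifold $\bX$.
Suppose that $K_{\bX}+(1-\beta)[D]$ is ample for small $\beta>0$ and that $K_D$ is
semiample. We determine the behavior at infinity of the K\"ahler-Einstein metric of
$X$ over the regular part of the Iitaka fibration of $D$, with no assumption on the
singular fibres. The metric is asymptotic to a family of Calabi-Yau cusps over the
canonical model of $D$, on which it induces the twisted K\"ahler-Einstein metric of
Song and Tian. The curvature is in general unbounded, and the usual second order
estimate is replaced by a regularity theorem that is uniform under the collapse of
the fibres. When there are no singular fibres, we also find the next term of the
potential, which is logarithmic with a topological coefficient.
\end{abstract}
\maketitle

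\tableofcontents

\section*{Introduction}

The end of a non-compact Einstein manifold often carries a canonical metric of lower
dimension, and identifying this metric is the first step towards any finer analysis
at infinity. Quasiprojective manifolds give a basic illustration. Let $\bX$ be a
projective manifold of dimension $n\ge2$, let $D\subset\bX$ be a smooth divisor with
defining section $s$, and set $X=\bX\setminus D$. If $K_{\bX}+[D]$ is ample, then $X$
has a complete K\"ahler-Einstein metric \cite{Kobayashi}, \cite{TY}. Schumacher
\cite{Schumacher} showed that, near $D$, it looks like the product of a hyperbolic
cusp with the K\"ahler-Einstein metric of $D$. Following work of Wu \cite{Wu06},
Rochon and Zhang \cite{RZ} obtained a full expansion in terms of $x=-1/\log\|s\|$
and discovered in it a term $x\log x$ with a topological coefficient; see also
\cite{JS}. All these results rely on the bounded geometry of the metric.

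In this paper, the class $K_{\bX}+[D]$ is allowed to degenerate along $D$. Our
standing assumption is that
\begin{equation}\label{hyp}
K_{\bX}+(1-\beta)[D]\ \text{is ample for all small }\beta>0,
\qquad K_D\ \text{is semiample}.
\end{equation}
The first condition makes $K_D$ nef, so the second one is predicted by the abundance
conjecture and is automatic for $n\le4$. Every projective manifold with semiample
canonical bundle is a component of such a divisor (Example~\ref{ex.1}). By
\cite{TY}, \cite{Bando} and \cite{BG}, the manifold $X$ still has a canonical metric
$\omega_{\KE}$ with $\Ric(\omega_{\KE})=-\omega_{\KE}$. Take $D$ connected for the
sake of the discussion, let $f:D\to Z$ be its Iitaka fibration, and put
\[
\kappa=\dim Z,\qquad m=n-1-\kappa,\qquad N=m+2,\qquad t=-\log\|s\|^2=\frac2x .
\]
When $m>0$, contracting $D$ onto $Z$ produces a stable variety with log canonical
singularities along $Z$, and $\omega_{\KE}$ is its K\"ahler-Einstein metric.

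Describing such metrics near the singularities is an open problem, formulated for
general stable varieties in \cite{Tang}. For the potential, the best published
estimates are the double logarithmic bounds of Di Nezza, Guedj and Guenancia
\cite{DGG} and of Tang \cite{Tang}, which do not identify a limit. For the metric,
the known results again require bounded geometry. Wu \cite{Wu08} studied when
$\omega_{\KE}$ has Poincar\'e growth and bounded curvature, while Datar, Fu and Song
\cite{DFS} and Fu, Hein and Jiang \cite{FHJ} treated the case where $D$ is flat. It
is pointed out in \cite[\S 2]{FHJ} that the second order estimate becomes a
fundamental obstacle once the curvature of the model is unbounded. The range
$0<\kappa<n-1$, which is our main concern, has two more difficulties: the complex
structure of the fibres of $f$ varies, and some fibres are singular.

We solve the problem under assumption \eqref{hyp} over the set $Z^\circ$ of smooth
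points of $Z$ above which $f$ is a submersion. On $Z^\circ$, Song and Tian \cite{ST}
constructed a canonical metric $\omega_Z$ with
\[
\Ric(\omega_Z)=-\omega_Z+\omega_{\mathrm{WP}},
\]
where $\omega_{\mathrm{WP}}$ is the Weil-Petersson form of the fibration. Let
$\varphi$ and $u_Z$ be the potentials of $\omega_{\KE}$ and $\omega_Z$, normalized as
in \S~\ref{model}. Our first result identifies the boundary value of $\varphi$ (see
Propositions~\ref{bounded} and~\ref{limit}).

\begin{theoremint}\label{A}
As $t\to\infty$, the function $\varphi+N\log t$ stays bounded and converges to
$f^*u_Z$, uniformly over compact subsets of $Z^\circ$.
\end{theoremint}

Over $Z^\circ$, the line bundle $[D]$ has a Hermitian metric for which the opposite
$\heta$ of the curvature form is a Ricci-flat K\"ahler form on each fibre of $f$. Let
$\htt$ be the function $t$ for this metric. Up to exponentially small terms, our
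model is
\begin{equation}\label{modelint}
\omod=f^*\omega_Z+\frac N{\htt}\,\heta
+\frac{N}{\htt^{\,2}}\sqrt{-1}\,\pa\htt\wedge\overline\pa\htt .
\end{equation}
Thus the base keeps a fixed size, the Calabi-Yau fibres shrink like $t^{-1/2}$, and
the circles around $D$ shrink like $t^{-1}$. Our main result extends Schumacher's
theorem to every value of $\kappa$ (see Theorem~\ref{reg} for a local quantitative
version).

\begin{theoremint}\label{B}
For each $k\ge0$, we have
\[
\lim_{t\to\infty}\ t^{-k/2}\,\bigl|\nabla^k(\omega_{\KE}-\omod)\bigr|_{\omod}=0
\]
uniformly over compact subsets of $Z^\circ$, where $\nabla$ is the Levi-Civita
connection of $\omod$.
\end{theoremint}

In particular, $\omega_{\KE}$ has unbounded curvature as soon as the smooth fibres
are not flat (Corollary~\ref{curv}). We make no claim about the metric over
$Z\setminus Z^\circ$, where the model is not defined. When this set is empty, we can
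go one step further.

\begin{theoremint}\label{C}
If $Z^\circ=Z$, then
\[
\varphi=-N\log t+f^*u_Z+c_{\log}\frac{\log t}{t}+O\Bigl(\frac1t\Bigr),
\]
where, with $N_D$ the normal bundle of $D$,
\[
c_{\log}=\frac{\kappa\,(m+2)^2}{(m+1)(m+3)}\,
\frac{\int_Dc_1(K_D)^{\kappa-1}\cup c_1(N_D^*)^{m+1}}
     {\int_Dc_1(K_D)^{\kappa}\cup c_1(N_D^*)^{m}}
\]
if $\kappa>0$, and $c_{\log}=0$ if $\kappa=0$.
\end{theoremint}

For $m=0$, this is the coefficient found in \cite{RZ}.

Our approach is built on the idea of Rochon and Zhang. They restrict the equation to
the divisor, solve it there, and use barriers to show that the solution gives the
boundary value of the potential. They then observe that the potential is
asymptotically constant on the collapsing circles, so that its fine behavior is
governed by an elliptic operator on the quotient. We do the same with a larger
collapsing fibre, namely a circle bundle over a Calabi-Yau manifold. The restricted
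equation descends to $Z$ and gives Theorem~\ref{A}. The operator on the quotient has
the indicial root $1$, which gives Theorem~\ref{C}.

In \cite{RZ}, the invariance along the fibres comes from a priori bounds on all
derivatives. These are not available here. The estimates of \cite{Tosatti} and
\cite{HT} for collapsing Calabi-Yau metrics do not apply either, since they start
from a Schwarz lemma for a holomorphic map to the base, and $t$ is not part of such a
map. The main new point is to extract the invariance from the equation itself, through
an oscillation estimate that is uniform in the collapse (Proposition~\ref{osc}). It is
proved by sliding paraboloids twice, first on the quotient and then at the scale of the
fibres. The use of paraboloids and the subsequent iteration follow Savin
\cite{Savin}, and the separation of scales is in the spirit of Avellaneda and Lin
\cite{AL}. Alexandrov's estimate was used for the complex Monge-Amp\`ere equation by
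B\l ocki \cite{Blocki}, and Savin's theorem was brought to collapsing Calabi-Yau
metrics by Li \cite{Li}.

We construct the model and describe its geometry in \S~\ref{model}, and we prove
Theorem~\ref{A} in \S~\ref{restr}. The oscillation estimate occupies \S~\ref{oscs}.
It leads in \S~\ref{asym} to the regularity theorem and to Theorem~\ref{B}. Finally,
\S~\ref{logs} contains the proof of Theorem~\ref{C} and some examples.

\numberwithin{equation}{section}
\section{The restricted equation and the model metric}\label{model}

We write $dd^c=\sqrt{-1}\pa\overline\pa$,
$dt\wedge d^ct=\sqrt{-1}\pa t\wedge\overline\pa t$ and
$\Delta_\omega=\tr_\omega dd^c$. The positive constants $c$ and $C$ may change from
line to line.

By \eqref{hyp}, the bundle $L=K_{\bX}+[D]$ is nef and big, with stable base locus
contained in $D$. By Kawamata-Viehweg vanishing, sections of $kK_D$ extend to sections
of $kL$ for $k\ge2$. Hence $L$ is semiample. For a sufficiently divisible $k$, the map
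$\pi:\bX\to\bbP^M$ defined by $kL$ restricts on each component of $D$ to its Iitaka
fibration. Put $\theta=k^{-1}\pi^*\omega_{\mathrm{FS}}$. The form $\eta=-dd^ct$ extends
smoothly to $\bX$, and by \eqref{hyp} we can choose the Hermitian metric on $[D]$ and
$A>0$ so that
\[
\alpha=\eta+A\theta
\]
is a K\"ahler form on $\bX$. Let $\mu$ be a volume form on $X$ such that $\|s\|^2\mu$
is smooth and positive on $\bX$ and $dd^c\log\mu=\theta$. By \cite{BG}, there is a
unique $\theta$-plurisubharmonic function $\varphi$, smooth on $X$, such that
\begin{equation}\label{MA}
\omega_{\KE}=\theta+dd^c\varphi,\qquad \omega_{\KE}^n=e^\varphi\mu,\qquad
\int_X\omega_{\KE}^n=\int_{\bX}\theta^n .
\end{equation}

\begin{lemma}\label{rough}
For each $\epsilon>0$, we have $-\epsilon t-C_\epsilon\le\varphi\le C$.
\end{lemma}
\begin{proof}
The upper bound holds because $\varphi$ is $\theta$-plurisubharmonic. For $\epsilon$
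small and then $c$ small, the function $\psi=-\epsilon t+ce^{-\epsilon t}$ satisfies
\[
\theta+dd^c\psi\ge\tfrac\epsilon2\alpha+c\epsilon^2e^{-\epsilon t}dt\wedge d^ct .
\]
After subtracting a constant from $\psi$, we get $(\theta+dd^c\psi)^n\ge e^\psi\mu$.
The same inequality then holds for $\max(\psi,\varphi)$, whose Monge-Amp\`ere mass on
$X$ is at most $\int\theta^n$. Thus
$\int e^{\max(\psi,\varphi)}\mu\le\int e^\varphi\mu$, and so $\psi\le\varphi$.
\end{proof}

From now on, we only use this lemma and the equation near one component of $D$. We
therefore write as if $D$ were connected. If $\zeta$ is a local holomorphic equation of
$D$, put $\omega_\zeta=\sqrt{-1}\,d\zeta\wedge d\overline\zeta/|\zeta|^2$. The formula
\[
\mu=(1+O(|\zeta|))\,\omega_\zeta\wedge\Omega_D
\]
defines a smooth volume form $\Omega_D$ on $D$. It satisfies
$dd^c\log\Omega_D=\theta|_D=f^*\theta_Z$, where
$\theta_Z=k^{-1}\omega_{\mathrm{FS}}|_Z$.

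The form $\eta$ is K\"ahler on the fibres of $f$. By Yau's theorem \cite{Yau}, there
is a smooth function $\rho$ on $D^\circ=f^{-1}(Z^\circ)$ such that
$\heta=\eta+dd^c\rho$ is Ricci-flat on each fibre. The ratio of
$f^*\theta_Z^\kappa\wedge\heta^m$ to $\Omega_D$ is then constant on the fibres. Hence
the \textbf{restricted equation}
\begin{equation}\label{restricted}
\frac{n!}{\kappa!\,m!}N^{m+1}\,f^*\omega_Z^\kappa\wedge\heta^m=e^{f^*u_Z}\Omega_D,
\qquad \omega_Z=\theta_Z+dd^cu_Z,
\end{equation}
says that $\omega_Z^\kappa$ is a given constant multiple of $e^{u_Z}f_*\Omega_D$. By
\cite[\S 3]{ST}, this equation has a unique bounded $\theta_Z$-plurisubharmonic
solution $u_Z$. It is smooth on $Z^\circ$, where $\omega_Z$ is the K\"ahler metric of
the introduction. If $\kappa=0$, then $u_Z$ is a constant.

Extend $\rho$ and $f^*u_Z$ smoothly to a neighborhood of $D^\circ$ in $\bX$, denote the
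extensions by $\rho$ and $u_Z$, and set
\[
\htt=t-\rho,\qquad \Phi=u_Z-N\log\htt,\qquad \omod=\theta+dd^c\Phi .
\]
An estimate \textbf{over} a compact set $K\subset Z^\circ$ will mean an estimate in a
neighborhood of $f^{-1}(K)$, for $t$ large. Since $|\zeta|$ is comparable to
$e^{-t/2}$, smooth functions vanishing on $D$ and smooth forms whose pull-back to $D$
vanishes are exponentially small for the metric \eqref{modelint}. Thus $\omod$ agrees
with \eqref{modelint} up to exponentially small terms, and so does its volume form
with
\[
\frac{nN}{\htt^{\,2}}\,\omega_\zeta\wedge
\Bigl(f^*\omega_Z+\frac N\htt\heta\Bigr)^{n-1}.
\]
Expanding this power and using \eqref{restricted}, we find that over compact subsets
of $Z^\circ$,
\begin{equation}\label{error}
\log\frac{\omod^n}{e^\Phi\mu}=\frac{N\mathsf c}{\htt}+O(t^{-2}),\qquad
\mathsf c=\frac{\kappa}{m+1}\,
\frac{f^*\omega_Z^{\kappa-1}\wedge\heta^{m+1}}{f^*\omega_Z^\kappa\wedge\heta^m},
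\end{equation}
with $\mathsf c=0$ if $\kappa=0$.

For a smooth function $q$ such that $\omega_q=\omod+dd^cq$ is positive, we put
\[
h_q=\log\frac{\omega_q^n}{e^{\Phi+q}\mu},\qquad w_q=\varphi-\Phi-q .
\]
Equation \eqref{MA} then reads
\begin{equation}\label{MAq}
(\omega_q+dd^cw_q)^n=e^{w_q-h_q}\omega_q^n .
\end{equation}
In particular,
\begin{equation}\label{mp}
w_q\le h_q\ \text{ at a local maximum of }w_q,\qquad
w_q\ge h_q\ \text{ at a local minimum of }w_q .
\end{equation}

To describe the geometry of the model, fix a small ball $B\Subset Z^\circ$ whose
coordinates $z=(z_1,\dots,z_\kappa)$ are restrictions of affine coordinates of
$\bbP^M$. Through $\pi$, they extend holomorphically to a neighborhood of
$f^{-1}(\overline B)$. We cover this set by finitely many holomorphic coordinate
systems $(y,z,\zeta)$, with $y\in\bbC^m$. For $T$ large, put
\[
\delta=T^{-1/2},\qquad \tau=\htt/T,\qquad b=(z,\tau),\qquad d=2\kappa+1 .
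\]
We regard $b$ as a map onto $\cQ=B\times(\frac12,2)\subset\bbR^d$. We write
$\cB_r(b_0)$ for the preimage of the Euclidean ball $B_r(b_0)$, and we identify a
function $q$ on $\cQ$ with $q\circ b$. If $q$ is a polynomial of degree at most two,
$\|q\|$ denotes its $\mathcal C^2$ norm on $\cQ$.

\begin{lemma}\label{geom}
There is $\epsilon_0>0$ such that the following holds, uniformly for $T$ large and for
polynomials $q$ of degree at most two with $\|q\|\le\epsilon_0$.
\begin{itemize}
\item[(i)] The metric $\omega_q$ is uniformly equivalent to
$|db|^2+\delta^2|dy|^2+\delta^4(d\arg\zeta)^2$, and $|dd^cb|\le C$. In particular, $b$
is a proper submersion with connected fibres of diameter $O(\delta)$. For
$r\ge\delta$, the set $\cB_r(b_0)$ has diameter $O(r)$ and volume comparable to
$\delta^{2m+2}r^d$.
\item[(ii)] For each point $p$, the functions
\[
\xi=\bigl(y-y(p),\ \delta^{-1}(z-z(p)),\ \delta\log(\zeta/\zeta(p))\bigr)
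\]
define a local biholomorphism from $\{|\xi|\le1\}$ into $\cB_{C\delta}(b(p))$ which is
at most $C/\delta$ to one. In this chart, $\delta^{-2}\omega_q$ is uniformly positive
and bounded in every $\mathcal C^k$ norm.
\item[(iii)] We have $h_q=G[q]+O(\delta^2)$, in every $\mathcal C^k$ norm of these
charts. Here $G[q]$ is a smooth function of $b$ and of the $2$-jet of $q$ which does
not depend on $T$. Moreover $G[0]=0$, and the linearization of $G$ at $0$ is elliptic
on $\overline{\cQ}$.
\item[(iv)] The Ricci curvature of $\omega_q$ is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H(z)$ be a potential of $\omega_Z$ and put $\Psi_q=H-N\log\tau+q$. Up to
exponentially small terms, $\omega_q=dd^c(\Psi_q\circ b)$. We have
$dd^c\tau=-\delta^2\heta$, and $\pa\tau+\delta^2d\zeta/\zeta$ is $\delta^2$ times a
smooth form on $\bX$. In the coframe $(dz,\pa\tau,\delta\,dy)$, the matrix of
$\omega_q$ is therefore
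\[
\begin{pmatrix}\mathcal H(\Psi_q)+O(\delta^2)&O(\delta)\\
O(\delta)&-(\pa_\tau\Psi_q)\,\heta_{y\overline y}\end{pmatrix},
\qquad
\mathcal H(\Psi)=\begin{pmatrix}\Psi_{z_i\overline z_j}&\Psi_{z_i\tau}\\
\Psi_{\tau\overline z_j}&\Psi_{\tau\tau}\end{pmatrix},
\]
again up to exponentially small terms. For $\|q\|$ small, the diagonal blocks are
uniformly positive. This gives (i), as the fibres of $b$ are circle bundles over the
fibres of $f$.

The entries of the matrix are smooth functions of $(y,b,\delta)$. In the chart $\xi$,
the functions $y$ and $\delta^{-1}(b-b(p))$ have bounded derivatives of all orders,
and exponentially small terms remain so after differentiation. This gives (ii), after
rescaling $y$ once and for all so that the charts are defined on the unit ball.

Taking the determinant and using \eqref{error}, we get (iii) with
\[
G[q]=\log\frac{(-\pa_\tau\Psi_q)^m\det\mathcal H(\Psi_q)}
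              {(-\pa_\tau\Psi_0)^m\det\mathcal H(\Psi_0)}-q .
\]
The principal part of the linearization is that of
$\Delta_{\omega_Z}+N^{-1}\tau^2\pa_\tau^2$. Finally,
$\Ric(\omega_q)=-\omega_q-dd^ch_q$, and $dd^ch_q$ is bounded by (i), (ii) and (iii).
\end{proof}

\section{Restriction of the potential to the boundary}\label{restr}

To deal with the singular fibres, we first need a bound that holds along the whole of
$D$. The upper bound below uses the same supersolution as \cite[Theorem~B]{Tang}. The
lower bound comes from solving an auxiliary equation on $D$.

\begin{proposition}\label{bounded}
The function $u=\varphi+N\log t$ is bounded near $D$.
\end{proposition}
\begin{proof}
Fix $T_0$ large and work on $\{t\ge T_0\}$. There, the form
\[
\omega_1=\theta-Ndd^c\log t
=\Bigl(1-\frac{NA}t\Bigr)\theta+\frac Nt\alpha+\frac N{t^2}dt\wedge d^ct
\]
is locally uniformly equivalent to $\theta+t^{-1}\alpha+t^{-2}\omega_\zeta$. Since
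$(\theta|_D)^{\kappa+1}=0$, we have $\omega_1^n\le Ct^{-N}\mu$. For $\epsilon$ small,
we also have $\epsilon\eta\ge-\epsilon A\theta\ge-\frac18\omega_1$.

By Lemma~\ref{rough}, the function $u-\epsilon t$ attains its maximum. If this happens
where $t>T_0$, then $\omega_{\KE}\le\omega_1-\epsilon\eta\le2\omega_1$ at that point,
so $u\le C$ there by \eqref{MA}. Letting $\epsilon\to0$ proves the upper bound.

For the lower bound and $0<\lambda\le1$, use \cite{Yau} to solve on $D$
\[
\omega_\lambda^{n-1}=V_\lambda\,\alpha^{n-1},\qquad
\omega_\lambda=\theta+\lambda\alpha+dd^cv_\lambda,\qquad\sup v_\lambda=0 .
\]
The constant $V_\lambda$ satisfies $c\lambda^m\le V_\lambda\le C$. By \cite{DP} and
\cite{EGZ} (see also \cite[Theorem~A]{DGG}), we have $|v_\lambda|\le C$ independently
of $\lambda$. Since $\Ric(\omega_\lambda)=\Ric(\alpha)$, the Aubin-Yau inequality gives
\[
\Delta_{\omega_\lambda}\bigl(\log\tr_\alpha\omega_\lambda-C\lambda^{-1}v_\lambda\bigr)
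\ge\tr_{\omega_\lambda}\alpha-C'\lambda^{-1}.
\]
The maximum principle yields $\tr_\alpha\omega_\lambda\le e^{C/\lambda}$. By elliptic
estimates, $|dv_\lambda|_\alpha\le e^{C_1/\lambda}$ for some $C_1$.

By Lemma~\ref{rough}, the function $u+\epsilon t$ attains its minimum $I$ at a point
$p_0$. It suffices to bound $I$ from below independently of $\epsilon$, so we may
assume that $T=t(p_0)$ is large. Take $\lambda=8C_1/T$, so that
$|dv_\lambda|_\alpha\le e^{T/8}$, and consider the shell $S=\{T/2\le t\le2T\}$.

We extend $v_\lambda$ to $S$ as follows. Cover $D$ by finitely many coordinate
polydiscs $U_a$ with holomorphic projections $\pr_a:U_a\to D\cap U_a$. Choose
$\chi_a\in\mathcal C_c^\infty(U_a)$ with values in $[0,1]$, such that the sets
$\{\chi_a=1\}$ cover a neighborhood of $D$. Put
\[
\tilde v(p)=\max_{a\,:\,p\in U_a}\bigl(v_\lambda(\pr_ap)+T^{-2}(\chi_a(p)-1)\bigr).
\]
On $S$, two projections of the same point are at distance $O(e^{-T/4})$, so the values
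of $v_\lambda$ at these projections differ by $O(e^{-T/8})$. Hence only indices with
$\chi_a(p)\ge\frac12$ can realize the maximum. It follows that $\tilde v$ is
continuous, and $-C_2\le\tilde v\le0$ for some $C_2$.

Choose $c_0>0$ and then $c_1>0$, independently of $T$, so that on $S$,
\[
c_0\,dd^c\log^2(t/T)\le\tfrac18\omega_1,\qquad
c_1(\theta+\lambda\alpha)\le\tfrac18\omega_1,\qquad c_1C_2<c_0\log^22 .
\]
The function $Q=u+\epsilon t+c_0\log^2(t/T)-c_1\tilde v$ is at most $I+c_1C_2$ at
$p_0$ and at least $I+c_0\log^22$ on $\pa S$. It thus has an interior minimum $p_1$.
Let $a$ realize the maximum defining $\tilde v(p_1)$. Then $p_1$ is still a local
minimum when $\tilde v$ is replaced by $v_\lambda\circ\pr_a+T^{-2}(\chi_a-1)$.
Measured with $\omega_1$, the forms $T^{-2}dd^c\chi_a$ and
$\pr_a^*(\theta+\lambda\alpha)-(\theta+\lambda\alpha)$ tend to zero as $T\to\infty$.
Therefore, at $p_1$,
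\[
\omega_{\KE}\ge\tfrac12\omega_1+c_1\pr_a^*\omega_\lambda
\ge cT^{-2}\omega_\zeta+c_1\pr_a^*\omega_\lambda .
\]
Taking top powers gives $e^\varphi\mu\ge cT^{-2-m}\mu$, that is, $u(p_1)\ge-C$.
Finally, $I+c_1C_2\ge Q(p_1)\ge u(p_1)\ge-C$.
\end{proof}

We can now compare $\varphi$ with the solution of the restricted equation. The barrier
that keeps us away from the singular fibres is the one used for the K\"ahler-Ricci flow
in \cite{ST} and \cite{TWY}.

\begin{proposition}\label{limit}
As $t\to\infty$, we have $\varphi-\Phi\to0$ uniformly over compact subsets of
$Z^\circ$.
\end{proposition}
\begin{proof}
Given a point of $Z^\circ$, choose a homogeneous polynomial $\sigma$ on $\bbP^M$ which
vanishes on $Z\setminus Z^\circ$ but not at this point. A suitable positive multiple
$\ell$ of $\pi^*\log\|\sigma\|^2$ satisfies $dd^c\ell=-\theta$ wherever it is finite,
and we may assume $\ell\le0$.

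For $R>0$, the set $D\cap\{\ell\ge-R\}$ is compact in $D^\circ$. By
Proposition~\ref{bounded}, there is a constant $C_0$, independent of $R$, such that
\[
|\varphi-\Phi|+|u_Z|\le C_0\quad\text{on }\{\ell\ge-R\}\text{ for $t$ large}.
\]
Given a small $\epsilon>0$, put $R=C_0/\epsilon$. For $S>1$, consider
\[
q=\epsilon(u_Z-\ell)+C_0S^{-2}\log^2(t/T)\qquad\text{on}\qquad
\mathcal K=\{\ell\ge-R,\ |\log(t/T)|\le S\}.
\]
The eigenvalues of $dd^c(u_Z-\ell)=\theta+dd^cu_Z$ with respect to $\omod$ tend to $0$
or $1$ as $t\to\infty$. The last term of $q$ contributes $O(S^{-1})$ to $|dd^cq|$, with
a constant depending on $R$. Taking $S$ large and then $T$ large, we thus have
$|dd^cq|_{\omod}\le C\epsilon$ on $\mathcal K$, with $C$ independent of $\epsilon$. By
\eqref{error} and the bound $q\ge-C_0\epsilon$, this gives
$\pm h_{\pm q}\le C\epsilon$.

The functions $\pm w_{\pm q}=\pm(\varphi-\Phi)-q$ are nonpositive on $\pa\mathcal K$.
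By \eqref{mp}, they are at most $C\epsilon$ on $\mathcal K$. On the level $t=T$, we
obtain
\[
|\varphi-\Phi|\le\epsilon(C-\ell)
\]
for all large $T$. Since $\ell$ is bounded near the fibre of the chosen point, the
result follows.
\end{proof}

As $\log\htt-\log t\to0$ over compact subsets of $Z^\circ$, these two propositions
prove Theorem~\ref{A}.

\section{Oscillation estimates on the collapsing model}\label{oscs}

In this section, $q$ is a polynomial as in Lemma~\ref{geom}, and all norms are taken
with respect to $\omega_q$. No constant depends on $q$ or on $\delta$. We will use two
classical facts.

\begin{itemize}
\item[(A)] \emph{Alexandrov's estimate} (see \cite[Chapter~3]{CC} or
\cite[\S 2]{Savin}). Let $g$ be semiconcave on a closed ball of $\bbR^k$. Let $\Gamma$
be the set of points where $g$ is supported from below, on the whole ball, by an affine
function of slope less than $\varsigma$. If $\Gamma$ lies in the interior and
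$D^2g\le C_*$ almost everywhere on $\Gamma$, then $|\Gamma|\ge c_k(\varsigma/C_*)^k$.
\item[(B)] \emph{The weak Harnack inequality} (see \cite[\S 5]{SC}). Let $v\ge0$ be
superharmonic on a relatively compact geodesic ball of radius $4R\le1$ on which
$\Ric\ge-C$. Suppose that $v\ge1$ on a fraction at least $c$ of the volume of the
concentric ball of radius $R$. Then $v\ge c'$ on that ball, where $c'>0$ only depends
on $c$, $C$ and the dimension.
\end{itemize}

Notice that (B) requires no lower bound on the volume. The Monge-Amp\`ere equation
enters through the next lemma.

\begin{lemma}\label{hess}
Suppose that at some point, $\omega_q+dd^cw>0$ and
$(\omega_q+dd^cw)^n\le e^\varepsilon\omega_q^n$. Suppose also that at this point,
$dd^c(w+P)\ge0$ and $|dd^cP|\le C\varepsilon$. If $\varepsilon$ is small enough, then
$\Delta_{\omega_q}(w+P)\le C'\varepsilon$ there.
\end{lemma}
\begin{proof}
We have $\omega_q+dd^cw\ge(1-C\varepsilon)\omega_q+dd^c(w+P)$. Taking top powers gives
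$e^\varepsilon\ge(1-C\varepsilon)^n\bigl(1+\Delta_{\omega_q}(w+P)\bigr)$.
\end{proof}

The following estimate takes the place of the averaging lemma of \cite[\S 6]{RZ}. Its
hypotheses involve no bound on the derivatives of $w$.

\begin{proposition}\label{osc}
There are constants $\Lambda\ge3$ and $\gamma\in(0,1)$ with the following property. Let
$\Lambda\delta\le r\le\gamma$ and $0<M\le r^2$, and suppose that
$B_{\Lambda r}(b_0)\subset\cQ$. Let $w$ be a smooth function on $\cB_{\Lambda r}(b_0)$
such that
\[
\omega_q+dd^cw>0,\qquad
\Bigl|\log\frac{(\omega_q+dd^cw)^n}{\omega_q^n}\Bigr|\le\frac{\gamma M}{r^2},\qquad
\osc_{\cB_{\Lambda r}(b_0)}w\le M .
\]
Then $\osc_{\cB_r(b_0)}w\le(1-\gamma)M$.
\end{proposition}
\begin{proof}
We will fix $\Lambda$ first and $\gamma$ last. No other constant depends on $\gamma$.
Put $\varepsilon=\gamma M/r^2\le\gamma$ and normalize $w$ so that $0\le w\le M$. If
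$w\ge\gamma M$ on $\cB_r(b_0)$, we are done. We may therefore assume that
$w(p_1)\le\varepsilon r^2$ at a point $p_1$ with $b_1=b(p_1)\in B_r(b_0)$. We proceed
in three steps.

\medskip
\noindent\textbf{Step 1:} Contact points on the base.

On the closed ball $\overline B_{2r}(b_1)$, consider
\[
g(b')=\min_{b^{-1}(b')}w+2\varepsilon|b'-b_1|^2 .
\]
This function is semiconcave, being locally the minimum of a compact family of smooth
functions. Let $\Gamma$ be its contact set for slopes less than $\varepsilon r$. If
$b_*\in\Gamma$, then
\[
2\varepsilon|b_*-b_1|^2\le g(b_*)\le\varepsilon r^2+\varepsilon r|b_*-b_1|,
\]
so that $|b_*-b_1|\le r$ and $g(b_*)\le2\varepsilon r^2$. The affine function $l$
supporting $g$ at $b_*$ thus satisfies $l\le5\varepsilon r^2$ on $B_{2r}(b_1)$.

Let $p_*$ minimize $w$ on the fibre of $b_*$, and put
\[
P=2\varepsilon|b-b_1|^2-l(b),\qquad W=w+P .
\]
Then $W\ge0$ on $\cB_{2r}(b_1)$ and $W(p_*)=0$. By Lemma~\ref{geom}(i), we have
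$|dd^cP|\le C\varepsilon$. The real Hessian of $W$ at $p_*$ is nonnegative, and its
trace is at most $C\varepsilon$ by Lemma~\ref{hess}. Hence this Hessian is bounded by
$C\varepsilon$.

By Lemma~\ref{geom}(i), the map $b$ has a local section through $p_*$ whose
differential at $b_*$ is uniformly bounded. Along this section, $g-l\le W$, with
equality at $b_*$. Since $dW(p_*)=0$, it follows that $D^2g\le C\varepsilon$ almost
everywhere on $\Gamma$. By (A), we conclude that $|\Gamma|\ge cr^d$.

\medskip
\noindent\textbf{Step 2:} Contact points at the scale of the fibres.

Keep $b_*\in\Gamma$, $p_*$ and $W$ as above, and use the chart $\xi$ of
Lemma~\ref{geom}(ii) centered at $p_*$. For $\Lambda$ large, its image is contained in
$\cB_{2r}(b_1)$. The function
\[
g'=W+\varepsilon\delta^2|\xi|^2
\]
vanishes at $\xi=0$ and is at least $\varepsilon\delta^2$ on $\{|\xi|=1\}$. Its contact
set $\Gamma'$ for slopes less than $\varepsilon\delta^2$ therefore lies in the
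interior. On $\Gamma'$, the Euclidean Hessian of $g'$ is nonnegative, and
Lemma~\ref{hess} bounds it by $C\varepsilon\delta^2$. By (A), we get $|\Gamma'|\ge c$.
Moreover $g'\le\varepsilon\delta^2$ on $\Gamma'$, so that
\[
w\le W+l\le6\varepsilon r^2\le M/2\quad\text{on }\Gamma',
\]
provided $\gamma\le\frac1{12}$.

The chart is at most $C/\delta$ to one. Hence the image of $\Gamma'$ has volume at
least $c\delta^{2n+1}=c\delta^{2m+2}\delta^d$, and it is contained in
$\cB_{C\delta}(b_*)$. By Step~1, the set $\Gamma$ contains at least $c(r/\delta)^d$
points $b_*$ for which the balls $B_{C\delta}(b_*)$ are disjoint. Summing over these
points gives
\begin{equation}\label{measure}
\operatorname{Vol}\bigl(\{w\le M/2\}\cap\cB_{3r}(b_0)\bigr)\ge c\,\delta^{2m+2}r^d .
\end{equation}

\medskip
\noindent\textbf{Step 3:} Lowering the supremum.

By the inequality of arithmetic and geometric means,
$\Delta_{\omega_q}w\ge-\varepsilon$. By Lemma~\ref{geom}(i), we have
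$\Delta_{\omega_q}|b-b_0|^2\ge c$ on $\cB_{\Lambda r}(b_0)$ once $\Lambda\gamma$ is
small. For a suitable constant $C_3$, the function
\[
v=M-w+C_3\varepsilon\bigl(\Lambda^2r^2-|b-b_0|^2\bigr)
\]
is thus nonnegative and superharmonic on $\cB_{\Lambda r}(b_0)$.

The set $\cB_{3r}(b_0)$ lies in a geodesic ball of radius $R=Cr$ centered at $p_1$. For
$\Lambda$ large, the concentric ball of radius $4R$ is relatively compact in
$\cB_{\Lambda r}(b_0)$. By \eqref{measure} and Lemma~\ref{geom}(i), we have $v\ge M/2$
on a definite fraction of the smaller ball. By Lemma~\ref{geom}(iv), we can apply (B)
to get $v\ge c_2M$ on $\cB_r(b_0)$. Consequently,
\[
w\le(1-c_2+C_3\Lambda^2\gamma)M\quad\text{on }\cB_r(b_0).
\]
This is at most $(1-\gamma)M$ if $\gamma$ is small enough.
\end{proof}

\section{Asymptotics of the K\"ahler-Einstein metric}\label{asym}

Fix a compact set $K\subset B$, and let $b_0\in K\times\{1\}$. We first show that a good
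quadratic approximation of $\varphi-\Phi$ improves on a smaller ball, as long as we stay
above the scale of the fibres. In what follows, $q$ and $q'$ are polynomials of degree
at most two on $\bbR^d$.

\begin{lemma}\label{step}
There are constants $\nu\in(0,\frac12)$ and $C_4$ such that the following holds for all
sufficiently large $J$. Suppose that
\[
\|q\|\le J^{-1},\qquad J\delta\le r,\qquad Jr\le E\le J^{-1},\qquad
|w_q|\le Er^2\ \text{ on }\cB_r(b_0).
\]
Then there is $q'$ with $\|q'-q\|\le C_4E$ and $|w_{q'}|\le\frac12E(\nu r)^2$ on
$\cB_{\nu r}(b_0)$.
\end{lemma}
\begin{proof}
We first bound $h_q$. Put $q_\pm=q\pm3E|b-b_0|^2$. The function $w_{q_+}$ has an
interior maximum in $\cB_r(b_0)$, and $w_{q_-}$ has an interior minimum. Since
$h_{q_\pm}=h_q+O(E)$, we see from \eqref{mp} that $h_q\ge-CE$ at one point and
$h_q\le CE$ at another. By Lemma~\ref{geom}(iii), the oscillation of $h_q$ on
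$\cB_r(b_0)$ is at most $C(r+\delta^2)\le CE/J$. Hence
\begin{equation}\label{hbound}
|h_q|+|G[q](b_0)|\le CE\quad\text{on }\cB_r(b_0).
\end{equation}

Let $\cL_{b_0}$ be the principal part of the linearization of $G$ at $0$, with
coefficients frozen at $b_0$. Suppose that $|v|\le1$ on the unit ball of $\bbR^d$ and
that $\cL_{b_0}v$ is a constant bounded by the constant $C$ of \eqref{hbound}. Then $v$
is bounded in $\mathcal C^3(B_{1/2})$. We can thus fix $\nu$ and $C_4$, independently of
$v$ and $b_0$, so that the second order Taylor polynomial $P_v$ of $v$ at the origin
satisfies
\begin{equation}\label{taylor}
|v-P_v|\le\tfrac14\nu^2\ \text{ on }B_\nu,\qquad
\bigl\|r^2P_v\bigl(\tfrac{\,\cdot\,-b_0}{r}\bigr)\bigr\|\le C_4\ \text{ for all }r\le1 .
\end{equation}

Suppose that the lemma fails for these constants along a sequence with $J\to\infty$. We
omit the index of the sequence. We may assume that $b_0$ converges and that
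$G[q](b_0)/E$ converges to a number $c_\infty$. On the unit ball of $\bbR^d$, let
$\overline v(\hat b)$ and $\underline v(\hat b)$ be the maximum and the minimum of
$w_q/(Er^2)$ on the fibre of $b_0+r\hat b$.

By \eqref{MAq} and \eqref{hbound}, the logarithm of the volume ratio for $w_q$ is
$O(E)$. Fix $r'>0$ and $\hat b$ with $B_{\Lambda r'}(\hat b)\subset B_1$. Since $E\to0$
and $r/\delta\to\infty$, Proposition~\ref{osc} eventually applies at the scale $r'r$,
with $M$ the larger of the oscillation and $CE(r'r)^2/\gamma$. It gives
\[
\sup_{B_{r'}(\hat b)}\overline v-\inf_{B_{r'}(\hat b)}\underline v
\le(1-\gamma)\max\Bigl(\sup_{B_{\Lambda r'}(\hat b)}\overline v
-\inf_{B_{\Lambda r'}(\hat b)}\underline v,\ \frac{C{r'}^2}\gamma\Bigr).
\]
We iterate this inequality and use the Arzel\`a-Ascoli argument. Along a subsequence,
$\overline v$ and $\underline v$ converge locally uniformly to the \emph{same}
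continuous function $v$, with $|v|\le1$.

We claim that $\cL_{b_0}v=-c_\infty$ in the viscosity sense, where $b_0$ now denotes the
limit point. Let $P$ be a polynomial of degree at most two such that $v-P$ has a strict
local maximum, and put $\tilde q=q+Er^2P((b-b_0)/r)$. The fibres of $b$ are compact, so
$w_{\tilde q}$ eventually has a local maximum in $\cB_r(b_0)$. At that point,
\eqref{mp} gives $h_{\tilde q}\ge w_{\tilde q}\ge-CEr^2$. On the other hand,
$\|q\|\to0$, $E\to0$ and $\delta^2\le r=o(E)$, so Lemma~\ref{geom}(iii) gives
\[
h_{\tilde q}=G[q](b_0)+E\,\cL_{b_0}P+o(E).
\]
Dividing by $E$, we get $\cL_{b_0}P\ge-c_\infty$. Local minima are treated in the same
way, which proves the claim.

Since $\cL_{b_0}$ is elliptic with constant coefficients, $v$ is a smooth solution. By
\eqref{taylor} and the uniform convergence, the polynomial $q'=q+Er^2P_v((b-b_0)/r)$
eventually satisfies the conclusion of the lemma. This is a contradiction.
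\end{proof}

We can now prove the regularity theorem. It is local, in the sense that it applies to
any smooth solution of $(\theta+dd^c\varphi)^n=e^\varphi\mu$ on $b^{-1}(\cQ)$ with
$\theta+dd^c\varphi>0$.

\begin{theorem}\label{reg}
There is $\epsilon_1>0$, independent of $T$, such that if
\[
\epsilon=\delta+\sup_{b^{-1}(\cQ)}|\varphi-\Phi|\le\epsilon_1,
\]
then for all $k\ge0$,
\[
\b\nabla^k(\omega_{\KE}-\omod)
\]
has norm at most $C_k\,\epsilon^{1/3}\delta^{-k}$ with respect to $\omod$ on
$b^{-1}(K\times\{1\})$.
\end{theorem}
\begin{proof}
Let $p$ be a point with $b_0=b(p)\in K\times\{1\}$. Fix $J$ as in Lemma~\ref{step}, so
large that the chart centered at $p$ has its image in $\cB_{\nu J\delta}(b_0)$. Put
\[
r_j=\nu^j\epsilon^{1/3},\qquad E_j=2^{-j}J\epsilon^{1/3},\qquad q_0=0 .
\]
Then $E_j\ge Jr_j$ for all $j$, and $|w_{q_0}|\le E_0r_0^2$. If $\epsilon_1$ is small,
we also have $r_0\ge J\delta$ and $(1+2C_4)E_0\le J^{-1}$. As long as $r_j\ge J\delta$,
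Lemma~\ref{step} therefore produces $q_{j+1}$ with
\[
\|q_{j+1}\|\le2C_4E_0,\qquad |w_{q_{j+1}}|\le E_{j+1}r_{j+1}^2\ \text{ on }
\cB_{r_{j+1}}(b_0).
\]
Let $q$ be the last polynomial obtained. The corresponding radius lies between
$\nu J\delta$ and $J\delta$.

In the chart centered at $p$, let $g_{i\overline j}$ be the coefficients of
$\delta^{-2}\omega_q$. By \eqref{MAq}, the function $U=\delta^{-2}w_q$ solves
\begin{equation}\label{local}
\det(g_{i\overline j}+U_{i\overline j})=e^{\delta^2U-h_q}\det(g_{i\overline j})
\end{equation}
on the unit ball. We have $|U|\le CE_0$, and $\|h_q\|_{\mathcal C^k}\le C_kE_0$ by
Lemma~\ref{geom}(iii). By the implicit function theorem, equation \eqref{local} has a
solution $U_0$ vanishing on the boundary, with $\|U_0\|_{\mathcal C^k}\le C_kE_0$.

Savin's theorem \cite[Theorem~1.1]{Savin} concerns degenerate elliptic equations which
admit $0$ as a solution and are smooth and uniformly elliptic near the zero jet. It
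states that a solution with sufficiently small supremum norm on the unit ball has small
$\mathcal C^{2,1/2}$ norm on the ball of radius $\frac12$. The constants only depend on
the ellipticity and on the $\mathcal C^2$ bounds of the equation near the zero jet. We
apply it to $U-U_0$, replacing the determinant by zero on matrices that are not
positive. The constants are uniform by Lemma~\ref{geom}(ii).

The Schauder estimates now give $\|U\|_{\mathcal C^k}\le C_kE_0$ on the ball of radius
$\frac14$. In the same chart, the form $\delta^{-2}dd^cq$ is bounded by $C_k\|q\|$ in
$\mathcal C^k$. Since $\omega_{\KE}-\omod=dd^cw_q+dd^cq$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Cover the given compact subset of $Z^\circ$ by finitely many sets $K$ as above. At a
point $p$, apply Theorem~\ref{reg} with $T=\htt(p)$. By Proposition~\ref{limit}, the
quantity $\epsilon$ tends to zero as $T\to\infty$.
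\end{proof}

\begin{corollary}\label{curv}
Let $p_j\in X$ converge to a point $p\in D^\circ$, and let $Y$ be the fibre of $f$
through $p$. In the charts centered at $p_j$, the metrics $t(p_j)\,\omega_{\KE}$ converge
smoothly to the product of a flat metric on $\bbC^{\kappa+1}$ with $(Y,N\heta)$. In
particular, if $\omega_{\KE}$ has bounded curvature, then the smooth fibres of $f$ are
flat.
\end{corollary}
\begin{proof}
The convergence holds for $\omod$ by the computation in the proof of Lemma~\ref{geom}.
It therefore holds for $\omega_{\KE}$ by Theorem~\ref{B}.
\end{proof}

\section{The logarithmic term}\label{logs}

In this section, we assume that $Z^\circ=Z$. The function $\rho$ is then bounded, and
replacing $t$ by $\htt$ changes the expansion of Theorem~\ref{C} by $O(1/t)$. We thus
write $t$ for $\htt$. Functions on $Z$ and on $D$ are extended smoothly to a neighborhood
of $D$.

Let $\Delta_Y$ be the Laplacian of $\heta$ along the fibres of $f$, and put
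\[
\cL=\frac1N\bigl(t^2\pa_t^2-mt\pa_t\bigr)-1 .
\]
Let $a\in\mathcal C^\infty(Z)$ and $\rho_1\in\mathcal C^\infty(D)$, and let $g$ be a
function of $t$. From \eqref{modelint}, we compute that
\begin{equation}\label{lap}
\begin{aligned}
(\Delta_{\omod}-1)(ag)&=g\,\Delta_{\omega_Z}a+a\,\cL g
+O\bigl(t^{-1}(|g|+t|g'|+t^2|g''|)\bigr),\\
(\Delta_{\omod}-1)(\rho_1t^{-2})&=(Nt)^{-1}\Delta_Y\rho_1+O(t^{-2}).
\end{aligned}
\end{equation}
As in \cite{RZ}, the function $t^{-1}$ lies in the kernel of the model operator, and this
forces a logarithm. More precisely,
\begin{equation}\label{indicial}
\cL t^{-1}=0,\qquad \cL(t^{-1}\log t)=-\frac{m+3}{N}\,t^{-1},\qquad
\cL t^{-3/2}=\frac{2m+7}{4N}\,t^{-3/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\overline{\mathsf c}$ be the fibrewise average, with respect to $\heta^m$, of the
function $\mathsf c$ in \eqref{error}. Let $\langle\mathsf c\rangle$ be the average of
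$\overline{\mathsf c}$ with respect to $\omega_Z^\kappa$. The forms $f^*\omega_Z$ and
$\heta$ represent $2\pi c_1(K_D)$ and $2\pi c_1(N_D^*)$, so that
\[
c_{\log}=\frac{N^2}{m+3}\,\langle\mathsf c\rangle .
\]
Choose smooth functions $\rho_1$ on $D$ and $a$ on $Z$ such that
\[
\Delta_Y\rho_1=-N^2(\mathsf c-\overline{\mathsf c}),\qquad
\Delta_{\omega_Z}a=-N(\overline{\mathsf c}-\langle\mathsf c\rangle),
\]
and put
\[
q_1=c_{\log}\frac{\log t}t+\frac at+\frac{\rho_1}{t^2}.
\]
By \eqref{error}, \eqref{lap} and \eqref{indicial}, we have
\[
h_0+(\Delta_{\omod}-1)q_1=O(t^{-2}\log t),\qquad |dd^cq_1|=O(t^{-1}\log t).
\]

On $\{t\ge T\}$, write $\tau=t/T$ and consider the barrier
\[
\psi=\epsilon\,(2\tau^{-1}-\tau^{-3/2}).
\]
We use the expansion $h_q=h_0+(\Delta_{\omod}-1)q+O(|dd^cq|^2)$, which is valid when
$|dd^cq|$ is small. Together with \eqref{lap} and \eqref{indicial}, it gives
\[
\pm h_{q_1\pm\psi}\le-\frac{2m+7}{4N}\,\epsilon\,\tau^{-3/2}
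+C\bigl(\epsilon^2\tau^{-2}+\epsilon\,\tau^{-1}t^{-1}+t^{-2}\log^2t\bigr).
\]
If we fix $\epsilon$ small and then take $T$ large, the right-hand side is negative on
$\{t\ge T\}$.

By Proposition~\ref{limit}, the functions
$\pm w_{q_1\pm\psi}=\pm(\varphi-\Phi-q_1)-\psi$ tend to zero as $t\to\infty$. For $T$
large, they are also negative on $\{t=T\}$. By \eqref{mp}, they cannot have a positive
maximum. Hence
\[
|\varphi-\Phi-q_1|\le\psi\le\frac{2\epsilon T}t,
\]
which proves the theorem.
\end{proof}

We end by showing that assumption \eqref{hyp} puts no restriction on the fibration.

\begin{example}\label{ex.1}
Let $V$ be a projective manifold with $K_V$ semiample, and let $F$ be a very ample line
bundle on $V$. The bundle $P=\bbP(\mathcal O\oplus F)$ has disjoint sections $D_0$ and
$D_\infty$, with normal bundles $F^*$ and $F$. Let $\bX\to P$ be the double cover branched
along a general member of $|4D_\infty|$, which is smooth and disjoint from $D_0$. The
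preimage $D$ of $D_0$ consists of two copies of $V$, each with normal bundle $F^*$. The
class $K_{\bX}+(1-\beta)[D]$ is the pull-back of
\[
(K_V+\beta F)+(1-\beta)D_\infty ,
\]
which is ample on $P$ for $0<\beta<1$. Thus \eqref{hyp} holds.

Taking for $V$ a minimal elliptic surface of Kodaira dimension one, with arbitrary singular
fibres, gives a threefold to which Theorem~\ref{B} applies with $\kappa=m=1$. If instead
the Iitaka fibration of $V$ has K3 fibres, then $\omega_{\KE}$ has unbounded curvature by
Corollary~\ref{curv}.
\end{example}

\begin{example}
In the previous example, take $V=\Sigma\times Y$, where $\Sigma$ is a curve of genus
$g\ge2$ and $Y$ is a Calabi-Yau manifold of dimension $m$. Let $F$ be the exterior product
of very ample bundles on the two factors, the one on $\Sigma$ having degree $e$. Then
Theorem~\ref{C} applies and gives
\[
c_{\log}=\frac{(m+2)^2}{m+3}\cdot\frac{e}{2g-2}\ne0 .
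\]
\end{example}

\end{document}
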